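\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\lk}{lk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Q}[thm]{Question}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{On the existence of balanced neighborly $3$-spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every even $m\ge 2$ we construct a balanced triangulation of the $3$-sphere with $m$ vertices of each of its four colors, in which any two vertices of different colors span an edge. Such spheres were previously known only for $m=2$ and $m=4$. This answers a question of Zheng for all even $m$; the case of odd $m\ge5$ remains open.

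As an application, we determine the maximal face numbers of balanced $3$-spheres on $n$ vertices exactly for $n\equiv 0,2 \pmod 8$, and show that the maximal number of facets is $\frac38n^2-O(n)$ for all large $n$.
\end{abstract}

\section{Introduction}\label{sec_intro}

The cyclic polytope $C(n,d)$ is the convex hull of $n$ points on the moment curve $\gamma_d\subseteq\RR^d$. Any $\lfloor d/2\rfloor$ of its vertices span a face, and its boundary has the largest face numbers among all simplicial $(d-1)$-spheres on $n$ vertices \cite{mcmullen,stanley_ubt}. When the spheres are required to carry extra structure, the upper bound problem asks for a substitute for $C(n,d)$.

A $(d-1)$-dimensional simplicial complex is \textit{balanced} if its vertices are colored by $d$ colors so that no edge is monochromatic \cite{stanley_balanced}. Examples include barycentric subdivisions and Coxeter complexes. Following Zheng \cite{zheng}, a balanced complex is \textit{balanced $k$-neighborly} if every set of at most $k$ vertices with distinct colors is a face. We call a balanced $3$-sphere \textit{neighborly} if it is balanced $2$-neighborly. Its four color classes then have a common size $m$ \cite{zheng}, so its graph is $K_{m,m,m,m}$.

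\smallskip
The following is the first case of a question raised in \cite[Question 15]{zheng}; see also \cite{tam}.

\begin{Q}\label{question_main}
For which $m$ is there a balanced neighborly $3$-sphere with $m$ vertices of each color?
\end{Q}

For $m=2$ the boundary of the $4$-dimensional cross-polytope is such a sphere. Zheng showed that none exists for $m=3$, and constructed one for $m=4$. To our knowledge no example with $m>4$ was known, and in particular it was open whether there are infinitely many. We settle all even $m$.

\begin{thm}\label{thm_main}
For every even $m\ge2$ there is a balanced neighborly PL $3$-sphere $\Delta_m$ with $m$ vertices of each color. Moreover, $\Delta_m$ has an edge whose link is a cycle of length $2m$.
\end{thm}

Our construction does not cover odd $m\ge 5$.

\smallskip
Theorem \ref{thm_main} has a consequence for the balanced upper bound problem, for which not even a plausible sharp conjecture was available \cite{zheng}. Let $f_i$ denote the number of $i$-dimensional faces. A triangulated closed $3$-manifold on $n$ vertices has $f_1=f_3+n$ and $f_2=2f_3$, so it suffices to maximize $f_3$. The standard dense example of a balanced $3$-sphere, the join of two even cycles, has at most $n^2/4$ facets.

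\begin{thm}\label{thm_ubt}
(i) A balanced triangulation of a closed $3$-manifold with $n$ vertices, whose smallest color class has size $m$, satisfies
\[f_3\le 2m(n-m-2).\]
Equality is attained by a sphere whenever $m\ge2$ and $n\ge4m$ are both even.

(ii) For $n\ge8$ with $n\equiv0,2\pmod 8$, the maximum of $f_3$ over all balanced $3$-spheres on $n$ vertices is
\[2\lfloor n/4\rfloor\bigl(n-\lfloor n/4\rfloor-2\bigr).\]

(iii) For every closed connected $3$-manifold $M$ and all large $n$, the maximum of $f_3$ over all balanced triangulations of $M$ on $n$ vertices is $\frac38n^2-O_M(n)$.
\end{thm}

The inequality in (i) is elementary. What is new is that it is attained.

\smallskip
Our proof of Theorem \ref{thm_main} resembles the strategy by which Lee and Nevo \cite{lee_nevo} extend complexes on $\gamma_3$ and $\gamma_4$ to triangulations of cyclic polytopes. They place the prescribed faces in triangulations of one dimension lower and arrange these in a chain. They then fill the gaps between consecutive members of the chain, using a theorem of Rambau \cite{rambau}.

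In our setting the prescribed faces are all the edges between the first three color classes. The extension theorem of \cite{lee_nevo} cannot be applied as it stands, since it may add monochromatic edges. Our construction differs from theirs in three ways. The chain of polygon triangulations is closed up into a cycle. The polygon changes slightly at each step, and the change is recorded by two hexagons. Finally, each gap is filled by a cone, whose apex receives the fourth color.

\medskip
\textbf{Previous studies.}
The closest earlier work is \cite{zheng}. Zheng's $16$-vertex sphere is also obtained by gluing triangulated polygons on three colors and coning off the resulting $2$-spheres. Pfeifle \cite{pfeifle} proved that her sphere is not polytopal. Tam \cite{tam} studied an algebraic counterpart of Question \ref{question_main}, which concerns polynomials rather than spheres. Lower bounds for face numbers of balanced spheres and polytopes are much better understood than upper bounds; see \cite{klee_novik,juhnke_murai}.

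For centrally symmetric spheres, the analogous existence problem was solved by Jockusch \cite{jockusch} in dimension $3$, and by Novik and Zheng \cite{novik_zheng} in all dimensions. Theorem \ref{thm_main} is a balanced counterpart of Jockusch's theorem. The rotating zigzags which we use refine the classical book embedding of the complete graph \cite{bernhart_kainen}; see Remark \ref{remark_book}.

\medskip
\textbf{Outline.}
Section \ref{sec_prelim} collects facts about triangulated polygons and $3$-spheres. In Section \ref{sec_stack} we first deduce Theorem \ref{thm_main} from the existence of a suitable family of polygon triangulations, Theorem \ref{thm_pages}, and then construct this family. Theorem \ref{thm_ubt} is proved in Section \ref{sec_ubt}. Section \ref{sec_final} lists open problems.

\section{Polygons and spheres}\label{sec_prelim}

We write $uv$ for the edge $\{u,v\}$, $*$ for the join, and $\lk_\Delta(\sigma)$ for the link of a face $\sigma$ in a complex $\Delta$.

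\subsection{Triangulating a polygon}

A \textit{polygon} is a cycle with $N\ge4$ vertices, and its edges are called \textit{sides}. Placing the vertices on $\gamma_2$ in their order along the cycle identifies the polygon with the boundary of $C(N,2)$. Two diagonals $u<v$ and $u'<v'$ cross exactly when they \textit{interlace}, that is, when $u<u'<v<v'$ or $u'<u<v'<v$.

Any $N-3$ pairwise non-interlacing diagonals determine a \textit{triangulation} of the polygon. This is a simplicial disc with no interior vertices. Each side lies in one of its triangles, each of its diagonals lies in two, and each triangle contains a diagonal.

\begin{lemma}\label{lemma_zigzag}
Let $w_1,\dots,w_N$ be distinct vertices, $N\ge4$. The triples $\{w_j,w_{j+1},w_{j+2}\}$ form a triangulation of the polygon $w_1,w_3,w_5,\dots,w_6,w_4,w_2$. Its diagonals are $w_jw_{j+1}$ for $2\le j\le N-2$.
\end{lemma}
\begin{proof}
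In the order $w_1<w_3<\dots<w_4<w_2$, these $N-3$ diagonals span nested intervals, so no two of them interlace. They cut the polygon into the stated triangles.
\end{proof}

We call this triangulation the \textit{zigzag} on $w_1,\dots,w_N$.

\subsection{Recognizing a $3$-sphere}

The following count is standard.

\begin{lemma}\label{lemma_manifold}
Let $\Delta$ be a pure $3$-dimensional complex with $f_3=f_1-f_0$. Suppose that the link of every edge is a cycle and the link of every vertex is connected. Then every vertex link is a $2$-sphere, so $\Delta$ is a closed PL $3$-manifold.
\end{lemma}
\begin{proof}
Since the edge links are cycles, each vertex link is a closed surface and each triangle lies in two facets. Thus $f_2=2f_3$, and
\[\sum_v\chi(\lk_\Delta(v))=2f_1-3f_2+4f_3=2(f_1-f_3)=2f_0.\]
A closed connected surface has $\chi\le2$, with equality only for the sphere. Hence all $f_0$ vertex links are spheres.
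\end{proof}

We use collapses in the polyhedral sense \cite[Chapter 3]{rourke_sanderson}. If $X=Y\cup B$, where $B$ is a PL $k$-ball and $Y\cap B$ is a PL $(k-1)$-ball in $\partial B$, then $X$ \textit{collapses} to $Y$ in one step. A polyhedron is \textit{collapsible} if a sequence of such steps reduces it to a point.

Whitehead's theorem states that a collapsible PL manifold is a PL ball \cite[Chapter 3]{rourke_sanderson}. Two PL balls glued along their boundaries form a PL sphere, so we have the following criterion.

\begin{thm}[Whitehead]\label{thm_whitehead}
Let $\Delta$ be a closed PL $3$-manifold and $v$ a vertex. If the subcomplex of faces not containing $v$ is collapsible, then $\Delta$ is a PL $3$-sphere.
\end{thm}

\section{Stacking triangulations into a sphere}\label{sec_stack}

For $m=2$ the boundary of the cross-polytope satisfies Theorem \ref{thm_main}. Throughout this section $m\ge4$ is even, $h=m/2$, and the indices of vertices, edges and polygons are taken in $\ZZ_m$.

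The vertices will be $a_i,b_i,c_i,d_i$ for $i\in\ZZ_m$, where the letter gives the color. Let $W$ be the set of the $3m$ vertices $a_i,b_i,c_i$. A pair of vertices is \textit{bichromatic} if their colors differ.

Let $\pi_i$ be the path $a_i,b_i,c_i$, and put
\[x_i=c_{i-1}a_i,\qquad y_i=a_{i-1}c_i.\]
Let $\Gamma$ be the graph on $W$ formed by all the $\pi_i$, $x_i$ and $y_i$. We use two families of polygons in $\Gamma$, written as concatenations of paths:
\begin{align*}
P_t&=x_t\,\pi_t\,x_{t+1}\cdots\pi_{t+h-2}\,x_{t+h-1}\;y_{t+h}\,\pi_{t+h}\,y_{t+h+1}\cdots\pi_{t+m-2}\,y_{t+m-1},\\
Q_t&=x_t\,\pi_t\,y_t\,\pi_{t-1}.
\end{align*}
The polygon $P_t$ starts at $c_{t-1}$. It traverses the paths $\pi_i$ from $a_i$ to $c_i$ in its first half, and from $c_i$ to $a_i$ in its second half. It has $3m-4$ vertices, since it meets $\pi_{t-1}$ only in $c_{t-1}$ and $\pi_{t+h-1}$ only in $a_{t+h-1}$. The polygon $Q_t$ is the hexagon $c_{t-1},a_t,b_t,c_t,a_{t-1},b_{t-1}$.

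The next table follows directly from the definitions. It lists the polygons having a given edge of $\Gamma$ as a side.
\begin{equation}\label{eq_sides}
\begin{array}{c|c|c}
\text{edge}&\text{is a side of }P_t\text{ for}&\text{is a side of }Q_t\text{ for}\\ \hline
x_i& t=i-h+1,\dots,i& t=i\\
y_i& t=i+1,\dots,i+h& t=i\\
a_ib_i\text{ or }b_ic_i& t\ne i+1,\ i+h+1& t=i,\ i+1
\end{array}
\end{equation}

\begin{thm}\label{thm_pages}
There are triangulations $F_t$ of $P_t$ and $G_t$ of $Q_t$, for $t\in\ZZ_m$, with the following properties.
\begin{itemize}
\item[(a)] Every diagonal of these triangulations is bichromatic and is not an edge of $\Gamma$.
\item[(b)] Every bichromatic pair in $W$ that is not an edge of $\Gamma$ is a diagonal of exactly one of these $2m$ triangulations.
\end{itemize}
\end{thm}

Subsection \ref{subsec_main} derives Theorem \ref{thm_main} from Theorem \ref{thm_pages}, which is then proved in Subsection \ref{subsec_pages}.

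\subsection{Proof of Theorem \ref{thm_main} assuming Theorem \ref{thm_pages}}\label{subsec_main}

Call the $2m$ discs $F_t$ and $G_t$ \textit{pages}. By (a) and (b), a diagonal of a page is an edge of no other page. Since every triangle of a page contains a diagonal, we obtain:
\begin{equation}\label{eq_disjoint}
\text{two distinct pages meet exactly in the intersection of their boundaries.}
\end{equation}
Define
\[L_t=F_t\cup F_{t+1}\cup G_t\cup G_{t+h},\qquad B_t=d_t*L_t,\qquad \Delta_m=\bigcup_{t\in\ZZ_m}B_t.\]
Each page lies in exactly two of the complexes $L_s$:
\begin{equation}\label{eq_two}
F_t\subseteq L_{t-1}\cap L_t,\qquad G_t\subseteq L_t\cap L_{t+h}.
\end{equation}
By \eqref{eq_disjoint}, the diagonals and triangles of a page lie in no other $L_s$.

\begin{claim}\label{claim_link}
Each $L_t$ is a $2$-sphere with vertex set $W$.
\end{claim}
\begin{proof}
The argument uses only \eqref{eq_disjoint} and the boundaries of the pages, so after shifting indices we may take $t=0$. Consider the paths
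\[\alpha=x_1\pi_1\cdots\pi_{h-2}x_{h-1}\quad\text{from $c_0$ to $a_{h-1}$},\qquad
\beta=y_{h+1}\pi_{h+1}\cdots\pi_{m-2}y_{m-1}\quad\text{from $a_h$ to $c_{-1}$}.\]
For $m=4$ these are single edges. We have
\[P_0=(x_0\pi_0)\,\alpha\,(y_h\pi_h)\,\beta,\qquad P_1=\alpha\,(\pi_{h-1}x_h)\,\beta\,(\pi_{-1}y_0).\]
The interior vertices of the four bracketed paths form the sets
\[\{a_0,b_0\},\quad\{c_h,b_h\},\quad\{b_{h-1},c_{h-1}\},\quad\{b_{-1},a_{-1}\}.\]
Together with the vertex sets of $\alpha$ and $\beta$, these sets partition $W$. Hence $F_0\cup F_1$ has vertex set $W$, and $F_0\cap F_1=\alpha\cup\beta$ by \eqref{eq_disjoint}.

So $F_0\cup F_1$ consists of two discs glued along two disjoint boundary arcs. It is a connected surface of Euler characteristic $0$. Its boundary is the union of the four bracketed paths, which form the two disjoint hexagons $Q_0$ and $Q_h$. By \eqref{eq_disjoint}, the discs $G_0$ and $G_h$ are disjoint and are attached exactly along these hexagons. Thus $L_0$ is a closed connected surface of Euler characteristic $2$.
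\end{proof}

By (a) and (b), the edges of $\Delta_m$ inside $W$ are exactly the bichromatic pairs. By Claim \ref{claim_link}, each $d_t$ is adjacent to all of $W$, and by construction it is adjacent to no other $d_s$. Hence $\Delta_m$ is a pure, balanced $2$-neighborly complex. A $2$-sphere on $3m$ vertices has $6m-4$ triangles, so
\begin{equation}\label{eq_fvector}
f_0=4m,\qquad f_1=6m^2,\qquad f_3=m(6m-4)=f_1-f_0.
\end{equation}
It remains to show that $\Delta_m$ is a sphere and has an edge with a link of length $2m$.

\begin{claim}\label{claim_edges}
The link of every edge of $\Delta_m$ is a cycle. The link of an edge of $\pi_i$ has length $2m$ and contains every $d_t$.
\end{claim}
\begin{proof}
The link of an edge $d_tv$ is $\lk_{L_t}(v)$, which is a cycle by Claim \ref{claim_link}. A diagonal of a page lies in exactly two triangles on $W$, and both belong to the same two spheres $L_s$. Its link is therefore a $4$-cycle.

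Now let $e$ be an edge of $\Gamma$. Each page having $e$ as a side contributes one triangle containing $e$, and distinct pages contribute distinct triangles by \eqref{eq_disjoint}. The third vertex of this triangle has two neighbors in $\lk_{\Delta_m}(e)$, namely the two vertices $d_s$ given by \eqref{eq_two}.

Hence $\lk_{\Delta_m}(e)$ is obtained by subdividing once each edge of the following graph $H_e$, whose vertices are elements of $\ZZ_m$. The graph $H_e$ has an edge $\{t-1,t\}$ whenever $e$ is a side of $P_t$, and an edge $\{t,t+h\}$ whenever $e$ is a side of $Q_t$. We read off $H_e$ from \eqref{eq_sides}, taking $i=0$ without loss of generality.
\begin{itemize}
\item For $e=x_0$, the polygons $P_t$ give the path $-h,-h+1,\dots,0$, and $Q_0$ joins its two ends.
\item For $e=y_0$, the polygons $P_t$ give the path $0,1,\dots,h$, and $Q_0$ joins its two ends.
\item For $e=a_0b_0$ or $e=b_0c_0$, the polygons $P_t$ give the two paths $1,\dots,h$ and $h+1,\dots,m$, where $m=0$ in $\ZZ_m$. The hexagon $Q_0$ joins $h$ to $m$, and $Q_1$ joins $h+1$ to $1$. The result is the single cycle
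\[1,2,\dots,h,\ m,m-1,\dots,h+1,\]
which passes through all of $\ZZ_m$.
\end{itemize}
In each case $H_e$ is a cycle, and in the last case it has length $m$.
\end{proof}

Next we check that the vertex links are connected. The link of $d_t$ is the sphere $L_t$. For $v\in W$, choose an edge $uv$ of the path $\pi_i$ containing $v$. The link of $v$ is the union of the cones $d_t*\lk_{L_t}(v)$, and each of these contains $u$ by Claim \ref{claim_edges}. So this link is connected too. By \eqref{eq_fvector}, Claim \ref{claim_edges} and Lemma \ref{lemma_manifold}, $\Delta_m$ is a closed PL $3$-manifold.

\begin{claim}\label{claim_collapse}
The subcomplex of $\Delta_m$ of faces not containing $d_0$ is collapsible.
\end{claim}
\begin{proof}
We collapse along the chain $F_1,F_2,\dots,F_{m-1}$. For integers $1\le t\le m$ let
\[K_t=F_0\cup\bigcup_{s\in\ZZ_m}G_s\cup\bigcup_{s=t}^{m-1}B_s.\]
Then $K_1$ is the subcomplex in question.

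Let $1\le t\le m-1$. We have $K_t=K_{t+1}\cup B_t$. The complex $K_{t+1}$ contains $F_{t+1}$, $G_t$ and $G_{t+h}$. It does not contain $d_t$, and by \eqref{eq_disjoint} and \eqref{eq_two} it contains no diagonal or triangle of $F_t$. Thus $K_{t+1}\cap B_t$ is the complement in the sphere $L_t$ of the interior of the disc $F_t$. This is a disc in the boundary of the $3$-ball $B_t$, so $K_t$ collapses to $K_{t+1}$.

We arrive at $K_m=F_0\cup\bigcup_sG_s$. By \eqref{eq_sides}, each of the edges
\[y_0,\dots,y_{h-1},\quad x_h,\dots,x_{m-1}\]
is a side of the hexagon with the same index, and of no other page in $K_m$. So we can collapse each $G_s$, one at a time, onto its other five sides.

What remains is $F_0\cup\pi_{-1}\cup\pi_{h-1}$. The two paths are disjoint, and they meet the disc $F_0$ only in their endpoints $c_{-1}$ and $a_{h-1}$, respectively. This complex is collapsible.
\end{proof}

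By Theorem \ref{thm_whitehead}, $\Delta_m$ is a PL $3$-sphere. The edge $a_0b_0$ has a link of length $2m$ by Claim \ref{claim_edges}. This proves Theorem \ref{thm_main}. \qed

\subsection{Proof of Theorem \ref{thm_pages}}\label{subsec_pages}

We define $F_0$ and $G_0$, and obtain $F_t$ and $G_t$ by adding $t$ to all indices.

Let $G_0$ be the triangulation of $Q_0$ with the diagonals
\[a_0b_{-1},\qquad b_{-1}c_0,\qquad c_0a_0,\]
which join every second vertex of the hexagon.

Let $F_0$ be the zigzag on the following sequence of $3m-4$ vertices. For $k=0,1,\dots,h-2$ in turn, write down the six vertices
\[a_k,\ \ c_{-k-1},\ \ b_k,\ \ a_{-k-2},\ \ c_k,\ \ b_{-k-2},\]
and then append $a_{h-1},\ c_{-h}$. The terms in odd positions and in even positions are, respectively,
\[a_0,b_0,c_0,a_1,\dots,c_{h-2},a_{h-1}\qquad\text{and}\qquad c_{-1},a_{-2},b_{-2},c_{-2},\dots,a_{-h},b_{-h},c_{-h}.\]
The first list followed by the reverse of the second is the polygon $P_0$, read from $a_0$. By Lemma \ref{lemma_zigzag}, $F_0$ is a triangulation of $P_0$. Its diagonals are the pairs of consecutive terms of the sequence, other than the first and the last pair. They are all bichromatic.

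Every bichromatic pair in $W$ has the form $a_ib_j$, $b_ic_j$ or $c_ia_j$. We say that it has \textit{type} $ab$, $bc$ or $ca$, respectively, and \textit{length} $j-i\in\ZZ_m$. The pairs of a given type and length form a single orbit, of size $m$, under the shift of indices. The diagonals of $F_0$ are as follows.
\[
\begin{array}{c|c|c|c|c}
\text{type}&\text{diagonal}&\text{range of }k&\text{length}&\text{lengths modulo }m\\ \hline
ab& a_{-k-2}\,b_k&0,\dots,h-2&2k+2&2,4,\dots,m-2\\
ab& a_{k+1}\,b_{-k-2}&0,\dots,h-2&-2k-3&1,3,\dots,m-3\\ \hline
bc& b_{-k-2}\,c_k&0,\dots,h-2&2k+2&2,4,\dots,m-2\\
bc& b_k\,c_{-k-1}&0,\dots,h-2&-2k-1&3,5,\dots,m-1\\ \hline
ca& c_k\,a_{-k-2}&0,\dots,h-2&-2k-2&2,4,\dots,m-2\\
ca& c_{-k-1}\,a_k&1,\dots,h-2&2k+1&3,5,\dots,m-3
\end{array}
\]
The last row is empty for $m=4$.

No orbit occurs twice in the table, and exactly seven orbits are absent. Four of them make up $\Gamma$: those of type $ab$ and length $0$, of type $bc$ and length $0$, and of type $ca$ and lengths $\pm1$. The other three are those of type $ab$ and length $-1$, of type $bc$ and length $1$, and of type $ca$ and length $0$. They are represented by the three diagonals of $G_0$.

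Thus the diagonals of $F_0$ and $G_0$ together contain exactly one pair from each orbit outside $\Gamma$, and no edge of $\Gamma$. Properties (a) and (b) follow by shifting. \qed

\begin{eg}
For $m=4$, the page $F_0$ is the zigzag on $a_0,c_3,b_0,a_2,c_0,b_2,a_1,c_2$, and $G_0$ has the triangles $a_0b_0c_0$, $a_3b_3c_0$, $a_0b_3c_3$ and $a_0b_3c_0$. Each $L_t$ has $6+6+4+4=20$ triangles, so $\Delta_4$ has $80$ facets. The link of $a_0b_0$ is the cycle $d_1,c_2,d_2,c_0,d_0,c_3,d_3,c_1$.
\end{eg}

\begin{remark}\label{remark_book}
Contract each path $\pi_i$ to a point $i$. Then every $P_t$ becomes the boundary of $C(m,2)$, and $F_t$ becomes the triangulation whose diagonals $ij$ satisfy $i+j\in\{2t-2,2t-1\}$ in $\ZZ_m$. These $m/2$ triangulations are the pages of the book embedding of $K_m$ in \cite{bernhart_kainen}. Our chain runs through them twice, since $F_t$ and $F_{t+h}$ have the same image. For a diagonal $ij$, each of the two passes supplies three of the six bichromatic pairs between $\pi_i$ and $\pi_j$.
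\end{remark}

\section{Proof of Theorem \ref{thm_ubt}}\label{sec_ubt}

(i) Every facet contains exactly one vertex of the smallest color class. The link of such a vertex is a $2$-sphere on at most $n-m$ vertices, so it has at most $2(n-m)-4$ triangles. Summing over the $m$ vertices of the class gives the inequality.

For equality, write $n=4m+2j$ with $j\ge0$. By Theorem \ref{thm_main}, $\Delta_m$ has an edge $uv$ whose link $Z$ is a cycle of length $2m$. Subdivide $uv$ into a path with $2j$ new vertices, colored alternately by the colors of $v$ and $u$. Replace $uv*Z$ by the join of this path with $Z$. The result is a balanced $3$-sphere on $n$ vertices, and its smallest color class has size $m$. It has
\[m(6m-4)+2j\cdot2m=2m(n-m-2)\]
facets.

\smallskip
(ii) The smallest color class has size $m\le\lfloor n/4\rfloor$, and $2m(n-m-2)$ is increasing in $m$ in this range. This gives the upper bound. For $n\equiv0,2\pmod 8$ both $n$ and $\lfloor n/4\rfloor$ are even, so the bound is attained by (i).

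\smallskip
(iii) The argument of (ii) gives $f_3\le\frac38n^2-n$.

For the lower bound we use balanced connected sums. Remove one facet from each of two balanced triangulations, and identify the boundaries of these facets according to colors. The sum is balanced, and it has four vertices and two facets fewer than the disjoint union.

Fix a balanced triangulation $K$ of $M$, for instance a barycentric subdivision. Let $S$ be the suspension of the balanced connected sum of two octahedral $2$-spheres. It is a balanced $3$-sphere on $11$ vertices, so the vertex numbers of $K$ and $K\#S$ have different parities. Let $K'$ be the one for which $n'=n-f_0(K')+4$ is even, and put $m=2\lfloor n'/8\rfloor$.

For large $n$, part (i) provides a balanced $3$-sphere with $n'$ vertices and $2m(n'-m-2)$ facets. Its connected sum with $K'$ is a balanced triangulation of $M$ on $n$ vertices. Since $n'=n-O_M(1)$ and $m=n/4-O_M(1)$, it has $\frac38n^2-O_M(n)$ facets. \qed

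\section{Final remarks}\label{sec_final}

\textbf{Odd $m$.}
The parity of $m$ enters twice. The hexagon $G_t$ is shared by the opposite spheres $L_t$ and $L_{t+m/2}$. Also, the two progressions of lengths of each type in Subsection \ref{subsec_pages} are disjoint because they have different parities. The following part of Question \ref{question_main} is left open.

\begin{pro}
Is there a balanced neighborly $3$-sphere with $m$ vertices of each color for odd $m\ge5$?
\end{pro}

\smallskip
\textbf{Higher dimensions.}
Joins preserve balanced $2$-neighborliness. Hence, for every even $m$ and every $d$ divisible by $4$, the join of $d/4$ copies of $\Delta_m$ is a balanced $(d-1)$-sphere on $dm$ vertices with $\binom d2m^2$ edges. This is the largest possible number of edges of a $d$-colorable graph on $dm$ vertices. These joins are not balanced $3$-neighborly for $m\ge4$, so they do not address the next problem.

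\begin{pro}
For $k\ge3$, are there infinitely many balanced $k$-neighborly $(2k-1)$-spheres?
\end{pro}

\smallskip
\textbf{Polytopes.}
We have not determined whether $\Delta_m$ is polytopal for any $m\ge4$. In view of \cite{pfeifle}, the upper bound problem may have different answers for balanced spheres and for balanced polytopes.

\begin{Q}
Is there an $\varepsilon>0$ such that every balanced simplicial $4$-polytope on $n$ vertices has at most $(\frac38-\varepsilon)n^2$ facets?
\end{Q}

\end{document}
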